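\documentclass[12pt]{article}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Defects for Ample Divisors of Abelian Varieties}
\centerline{\bf by Way of Harnack's Inequality}

\bigskip
This paper gives a short proof of the following theorem of Siu and Yeung
[SY97, SY03]. The proof does not use jets, the logarithmic derivative lemma,
or Bloch's theorem.

\medskip
\noindent
{\it Main Theorem.} Let $D$ be an ample effective divisor in an abelian variety
$A$, and let $f:{\bf C}\rightarrow A$ be a nonconstant holomorphic map whose
image does not lie in $D$. Then the proximity function and the characteristic
function satisfy
$$
m(r,f,D)=O\left(\log T(r,f,L_D)\right)
$$
as $r\rightarrow\infty$ outside a set of finite Lebesgue measure. In particular,
the defect $\delta(f,D)$ is zero.

\medskip
\noindent
{\it Corollary to Main Theorem.} Every holomorphic map from ${\bf C}$ to $A-D$
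is constant.

\medskip
The two conditions on $f$, left implicit in [SY97], are those needed for the
defect to be defined. The curve need not be Zariski dense or of finite order,
and $D$ may be singular or nonreduced. The Main Theorem will be deduced from an
estimate which has no exceptional set.

\medskip
\noindent
{\it Theorem 1.} With $A$, $D$, $f$ as above, let
$F:{\bf C}\rightarrow{\bf C}^n$ be a lifting of $f$ to the universal cover of
$A$, and let $M(r)$ be the maximum of $|F^\prime(\zeta)|$ for $|\zeta|\leq r$.
Then there is a constant $C$ such that
$$
m(r,f,D)\leq C\log\left(rM(r)\right)
$$
for all sufficiently large $r$.

\medskip
Here is how the proof goes. Let $X$ be the Zariski closure of $f({\bf C})$.
No translate of the curve lies in $X\cap D$, because $X$ cannot be translated
into a proper subset of itself. Finitely many points $f(w_1),\cdots,f(w_k)$
already witness this. From them we get an entire function $G(\zeta,t)$,
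depending only on the differences $F(\zeta+tw_j)-F(\zeta)$, which is small when
these differences are bounded and all the points $f(\zeta+tw_j)$ are close to
$D$. For $t=1/(rM(r)^2)$, Harnack's inequality and the maximum principle turn
this into $|G(0,t)|\leq Ce^{-c\,m(r,f,D)}$ with $c>0$. But $G(0,t)$ is one fixed
nonzero entire function of $t$, so it is bounded below by a power of $t$.
This is Theorem 1.

\medskip
The Corollary was conjectured by Lang and proved in [SY96]. The argument of
[SY97] for the Main Theorem constructs jet differentials by the theorem of
Riemann-Roch. Noguchi, Winkelmann, and Yamanoi [NWY02] pointed out a gap in it
and gave a proof with a logarithmic error term, using an idea of R.~Kobayashi
[K00]. Siu and Yeung repaired their argument in [SY03]. McQuillan [McQ01] gave a
proof modelled on the work of Faltings [F91]. The papers [NWY02, McQ01] also
treat semi-abelian varieties, and [NWY02, SY03, Y04] truncate the counting
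function. We do not consider these extensions. What is new here is the proof,
not the statement of the Main Theorem.

\medskip
The closest earlier proof, and the simplest known to us, is that of
[NWY02, \S5] specialized to abelian varieties. It needs the curve to be Zariski
dense, so the general case must first be reduced to that one by the theorem of
Bloch and Ochiai [B26, Oc77]. It then compares the projections of the jet spaces
of $D$ and of the curve, applies the Nullstellensatz on a jet space, and
estimates the resulting expression by the logarithmic derivative lemma for
derivatives of higher order. Our Lemmas 1 and 2 are a version of its
elimination step with points in place of jets. The two substantial theorems
which that proof quotes are no longer needed. The theorem of Bloch and Ochiai
gives way to the remark on $X\cap D$ made above, and the logarithmic derivative
lemma to Harnack's inequality with the constant $1/3$.

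\medskip
Two other ideas have been borrowed. Passing from several points of an abelian
variety to their differences is a device of Faltings [F91], which McQuillan
[McQ96, McQ01] brought into the study of entire curves. The use of potential
theory, and of Harnack's inequality in particular, for theorems of Picard type
goes back to Eremenko, Sodin, and Lewis (see the survey [E02]).

\bigskip
\noindent
{\bf \S1. Construction of the Auxiliary Function}

\medskip
We begin by fixing notation. Write $A={\bf C}^n/\Lambda$. For $x\in A$ and
$v\in{\bf C}^n$, the translate of $x$ by the class of $v$ is written $x+v$.
By the theorem of Appell-Humbert [M70, Chapter I], for suitable linear
coordinates $z$ on ${\bf C}^n$ the ample divisor $D$ is defined by an entire
function $\theta_D$ such that
$$
\|s\|=|\theta_D(z)|\,e^{-|z|^2/2}
$$
is $\Lambda$-periodic. This function on $A$ is the norm of the canonical section
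$s$ of the line bundle $L_D$, for a metric with curvature form
${\sqrt{-1}\over 2\pi}\partial\overline\partial|z|^2$. We scale $\theta_D$ so
that $\|s\|\leq 1$. With $d\sigma$ denoting Lebesgue measure on ${\bf C}$, the
proximity function and the characteristic function are
$$
m(r)=m(r,f,D)={1\over 2\pi}\int_0^{2\pi}
\log{1\over\|s(f(re^{i\phi}))\|}\,d\phi,
$$
$$
T(r)=T(r,f,L_D)={1\over\pi}\int_0^r{d\rho\over\rho}
\int_{|\zeta|<\rho}|F^\prime|^2\,d\sigma,
$$
and the defect is $\delta(f,D)=\liminf_{r\rightarrow\infty}m(r)/T(r)$. Another
choice of metric changes $m$ and $T$ only by bounded terms.

\medskip
Let $X$ be the smallest Zariski closed subset of $A$ containing $f({\bf C})$,
and let $Z$ be the set $X\cap D$. By hypothesis $Z\not=X$.

\medskip
\noindent
{\it Lemma 1.} There are points $w_1,\cdots,w_k$ in the unit disk such that no
$a\in A$ satisfies $f(w_j)+a\in Z$ for all $1\leq j\leq k$.

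\medskip
\noindent
{\it Proof.} Suppose that some $a\in A$ satisfies $f(w)+a\in Z$ for all $|w|<1$.
By the identity theorem this holds for all $w\in{\bf C}$, and therefore
$X+a\subset Z$. So $X+a$ is a proper subset of $X$, and
$$
X\supset X+a\supset X+2a\supset\cdots
$$
is an infinite strictly decreasing chain of Zariski closed sets, which is
impossible. Hence the compact sets $\{a\in A: f(w)+a\in Z\}$, for $|w|<1$, have
empty intersection, and so do finitely many of them. Q.E.D.

\medskip
\noindent
{\it Remark.} Lemma 1 can fail with $D$ in place of $Z$. For an elliptic curve
$E$, take $D=E\times\{0\}+\{0\}\times E$ in $E\times E$ and $f(\zeta)=(\zeta,b)$
with $b\not=0$. Intersecting $D$ with $X$ is what spares us any knowledge of the
structure of $X$.

\medskip
The next lemma uses the local analytic Nullstellensatz [GR84] in the following
form. Let $g,g_1,\cdots,g_k$ be holomorphic near a point $y$ of an analytic set
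$Y$, and let $g$ vanish at the common zeros of $g_1,\cdots,g_k$ in $Y$. Then on
a neighborhood of $y$ in $Y$ some power of $g$ is a linear combination of
$g_1,\cdots,g_k$ with holomorphic coefficients.

\medskip
\noindent
{\it Lemma 2.} There are an entire function $\Theta$ on $({\bf C}^n)^k$, a
positive integer $p$, and a positive constant $C_1$ with the following
properties.

\medskip
\noindent
(i) $\Theta\left(F(w_1)-F(0),\cdots,F(w_k)-F(0)\right)\not=0$.

\medskip
\noindent
(ii) If $x\in A$ and $v_1,\cdots,v_k\in{\bf C}^n$ satisfy $|v_j|\leq 1$ and
$x+v_j\in X$ for all $j$, then
$$
|\Theta(v_1,\cdots,v_k)|^p\leq C_1\max_{1\leq j\leq k}\|s(x+v_j)\|.
$$

\medskip
\noindent
{\it Proof.} The set
$$
\Sigma=\{(x_1-x,\cdots,x_k-x):\ x_1,\cdots,x_k\in Z,\ x\in A\}
$$
is the image of the projective algebraic set $Z^k\times A$ under a morphism, so
it is Zariski closed in $A^k$. By Lemma 1 it does not contain the point
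$P=(f(w_1)-f(0),\cdots,f(w_k)-f(0))$. Embed $A^k$ in a projective space and take
a homogeneous polynomial which vanishes on $\Sigma$ but not at $P$. It is a
section of a line bundle over $A^k$, and this bundle becomes trivial on the
universal cover. There the section is an entire function $\Theta$, which
satisfies (i) and vanishes on the preimage of $\Sigma$.

\medskip
For (ii), consider the analytic set
$$
Y=\{(x,v)\in A\times({\bf C}^n)^k:\ x+v_j\in X\hbox{ for }1\leq j\leq k\}.
$$
Near a given point of $Y$, lift $x$ to $z\in{\bf C}^n$ and put
$g_j=\theta_D(z+v_j)$. At a common zero of the $g_j$ in $Y$ all the points
$x+v_j$ lie in $Z$, so $v$ lies over $\Sigma$ and $\Theta(v)=0$. The
Nullstellensatz therefore gives the inequality of (ii), with some exponent and
some constant, on a neighborhood in $Y$ of the given point. Finitely many such
neighborhoods cover the compact part of $Y$ where all $|v_j|\leq 1$. As $\Theta$
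is bounded on that part, the largest of the exponents serves for all of them.
Q.E.D.

\bigskip
\noindent
{\bf \S2. The Estimate for the Proximity Function}

\medskip
We need Harnack's inequality in its simplest form: a nonnegative harmonic
function $h$ on the open disk with center $\zeta$ and radius $2t$ satisfies
$h(\zeta^\prime)\geq h(\zeta)/3$ whenever $|\zeta^\prime-\zeta|\leq t$.

\medskip
\noindent
{\it Proof of Theorem 1.} Define an entire function of two variables by
$$
G(\zeta,t)=\Theta\left(F(\zeta+tw_1)-F(\zeta),\cdots,
F(\zeta+tw_k)-F(\zeta)\right).
$$
By Lemma 2(i) we have $G(0,1)\not=0$, so $G(0,t)$ has finite order of vanishing
at $t=0$. If $q$ is an integer greater than that order, there is $t_0>0$ such
that
$$
|G(0,t)|\geq t^q\quad\hbox{for }0<t\leq t_0.\leqno{(1)}
$$
Given $r$, put $M=M(r)$ and
$$
t={1\over rM^2}.
$$
Since $M(r)\geq M(1)>0$ for $r\geq 1$, for all large $r$ we have $t\leq t_0$,
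$tM\leq 1$, and $2t<r$. Fix such an $r$.

\medskip
Let $u=\log\|s\circ f\|=\log|\theta_D\circ F|-{1\over 2}|F|^2$, and let $h$ be
the Poisson integral on the disk $|\zeta|<r$ of the boundary values of $-u$.
Then $h$ is harmonic, $h\geq 0$, and $h(0)=m(r)$. On this disk the Laplacian of
${1\over 2}|F|^2$ is $2|F^\prime|^2\leq 2M^2$. Hence
$u+{1\over 2}M^2(|\zeta|^2-r^2)$ is subharmonic there. It equals $u$ on the
boundary, so it is at most $-h$. That is,
$$
u(\zeta)\leq-h(\zeta)+{1\over 2}M^2\left(r^2-|\zeta|^2\right)
\quad\hbox{for }|\zeta|<r.\leqno{(2)}
$$

\medskip
Now let $|\zeta|=r-2t$ and $\zeta_j=\zeta+tw_j$. Harnack's inequality gives
$h(\zeta_j)\geq h(\zeta)/3$. Moreover $r^2-|\zeta_j|^2\leq 2r\cdot 3t=6/M^2$.
Thus (2) yields
$$
u(\zeta_j)\leq-{1\over 3}h(\zeta)+3\quad\hbox{for }1\leq j\leq k.\leqno{(3)}
$$
Take $x=f(\zeta)$ and $v_j=F(\zeta_j)-F(\zeta)$. Then $|v_j|\leq tM\leq 1$ and
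$x+v_j=f(\zeta_j)\in X$, so Lemma 2(ii) applies. Together with (3) it gives
$$
p\log|G(\zeta,t)|+{1\over 3}h(\zeta)\leq 3+\log C_1
\quad\hbox{for }|\zeta|=r-2t.\leqno{(4)}
$$
The left side of (4) is a subharmonic function of $\zeta$ on the disk
$|\zeta|<r$. By the maximum principle the inequality holds also at $\zeta=0$,
and with (1) we obtain
$$
m(r)\leq 3pq\log\left(rM(r)^2\right)+9+3\log C_1.
$$
The constants $p$, $q$, $C_1$ do not depend on $r$, and
$rM(r)\rightarrow\infty$. The theorem follows. Q.E.D.

\bigskip
\noindent
{\bf \S3. Vanishing of the Defect}

\medskip
It remains to compare $M(r)$ with $T(r)$. This is the classical growth argument
of Borel, which we include for completeness.

\medskip
\noindent
{\it Lemma 3.} There is a constant $c>0$ with $T(r)\geq cr^2$ for $r\geq 1$.
Outside a set of finite Lebesgue measure, $M(r)^2\leq 16(r+1)T(r)^4$.

\medskip
\noindent
{\it Proof.} If $F=\sum_{\nu\geq 0}a_\nu\zeta^\nu$, then
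$T(r)={1\over 2}\sum_{\nu\geq 1}|a_\nu|^2r^{2\nu}$. Since $F$ is nonconstant,
this proves the first assertion and shows that $T$ increases continuously from
$0$ to $\infty$. Define $r_j$ by $T(r_j)=2^j$ for $j\geq 0$. Discard $[0,r_0]$
and the intervals $[r_{j+1}-2^{-j},r_{j+1}]$, whose total length is finite.
Any remaining $r$ satisfies $r_j\leq r<r+2\epsilon<r_{j+1}$ for some $j$, with
$\epsilon=2^{-j-1}$. The sub-mean-value inequality for $|F^\prime|^2$ on disks of
radius $\epsilon$, followed by the definition of $T$, gives
$$
M(r)^2\leq{1\over\pi\epsilon^2}\int_{|\zeta|<r+\epsilon}|F^\prime|^2\,d\sigma
\leq{r+2\epsilon\over\epsilon^3}\,T(r+2\epsilon)
\leq(r+1)\,2^{4(j+1)}.
$$
Since $2^j\leq T(r)$, the second assertion follows. Q.E.D.

\medskip
\noindent
{\it Proof of the Main Theorem.} By Lemma 3, $\log(rM(r))=O(\log T(r))$ as
$r\rightarrow\infty$ outside a set of finite measure. By Theorem 1,
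$m(r)=O(\log T(r))$ outside the same set. Since $m(r)\geq 0$ and
$T(r)\rightarrow\infty$, we conclude that $\delta(f,D)=0$. Q.E.D.

\medskip
\noindent
{\it Proof of the Corollary.} If a nonconstant $f$ omitted $D$, then
$\log|\theta_D\circ F|$ would be harmonic. Averaging $-u$ over the circle
$|\zeta|=r$ would give $m(r)=T(r)+O(1)$, and the defect would be $1$. Q.E.D.

\bigskip
\noindent
{\bf References}

\medskip
\noindent
[B26] A. Bloch, Sur les syst\`emes de fonctions uniformes satisfaisant \`a
l'\'equation d'une vari\'et\'e alg\'ebrique dont l'irr\'egularit\'e d\'epasse la
dimension, J. Math. Pures Appl. {\bf 5} (1926), 19-66.

\medskip
\noindent
[E02] A. Eremenko, Value distribution and potential theory, Proceedings of the
International Congress of Mathematicians, Beijing 2002; arXiv:math/0304332.

\medskip
\noindent
[F91] G. Faltings, Diophantine approximation on abelian varieties, Ann. of Math.
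{\bf 133} (1991), 549-576.

\medskip
\noindent
[GR84] H. Grauert and R. Remmert, {\it Coherent Analytic Sheaves},
Springer-Verlag, 1984.

\medskip
\noindent
[K00] R. Kobayashi, Holomorphic curves in Abelian varieties: the second main
theorem and applications, Japan. J. Math. {\bf 26} (2000), 129-152.

\medskip
\noindent
[McQ96] M. McQuillan, A new proof of the Bloch conjecture, J. Alg. Geom.
{\bf 5} (1996), 107-117.

\medskip
\noindent
[McQ01] M. McQuillan, A toric extension of Faltings' `Diophantine approximation
on abelian varieties', J. Differential Geom. {\bf 57} (2001), 195-231.

\medskip
\noindent
[M70] D. Mumford, {\it Abelian Varieties}, Oxford University Press, 1970.

\medskip
\noindent
[NWY02] J. Noguchi, J. Winkelmann, and K. Yamanoi, The second main theorem for
holomorphic curves into semi-Abelian varieties, Acta Math. {\bf 188} (2002),
129-161; arXiv:math/9912086.

\medskip
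\noindent
[Oc77] T. Ochiai, On holomorphic curves in algebraic varieties with ample
irregularity, Invent. Math. {\bf 43} (1977), 83-96.

\medskip
\noindent
[SY96] Y.-T. Siu and S.-K. Yeung, A generalized Bloch's theorem and the
hyperbolicity of the complement of an ample divisor in an abelian variety,
Math. Ann. {\bf 306} (1996), 743-758.

\medskip
\noindent
[SY97] Y.-T. Siu and S.-K. Yeung, Defects for ample divisors of abelian
varieties, Schwarz lemma, and hyperbolic hypersurfaces of low degrees,
Amer. J. Math. {\bf 119} (1997), 1139-1172; arXiv:math/9610203.

\medskip
\noindent
[SY03] Y.-T. Siu and S.-K. Yeung, Addendum to [SY97], Amer. J. Math. {\bf 125}
(2003), 441-448; arXiv:math/0208059.

\medskip
\noindent
[Y04] K. Yamanoi, Holomorphic curves in abelian varieties and intersections with
higher codimensional subvarieties, Forum Math. {\bf 16} (2004), 749-788.

\end{document}
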